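\documentclass[a4paper,UKenglish,thm-restate,cleveref,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{tikz}
\usetikzlibrary{arrows,automata}

\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Distr}{\mathit{Distr}}
\newcommand{\Prb}{\mathrm{Pr}}
\newcommand{\Until}{\mathbin{\mathsf{U}}}
\newcommand{\NP}{\textsf{NP}}

\title{Short Proofs for Approximate Probabilistic Bisimulations}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Logic and verification}
\keywords{Markov chains, Approximate bisimulation, Abstraction}

\begin{document}
\maketitle

\begin{abstract}
This paper gives short, self-contained proofs of the main results of Spork, Baier, Katoen,
Piribauer and Quatmann on $\eps$-perturbed bisimilarity of labeled Markov chains: its separation
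from $\eps$-bisimilarity, its characterization by centroids, and its \NP-completeness. The
separation is obtained in a stronger form, with every tolerance below $1$ in place of $\frac14$.
We also derive their reachability bounds without constructing couplings.
\end{abstract}

\section{Introduction}

Probabilistic bisimulation \cite{LS} reduces a labeled Markov chain (LMC) by merging states that
no observer can tell apart. The reduction is useful in model checking \cite{BK}, but it depends on
exact equalities between transition probabilities. If these are estimated from data, one has to
allow for an error $\eps$.

There is more than one way to do so. In $\eps$-bisimilarity ($\sim_\eps$), due to Desharnais
\emph{et al.} \cite{DLT}, related states match each other's moves up to probability $\eps$. Kiefer
and Tang \cite{KT} instead change the chain slightly and then take an exact quotient. Building on
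their work, Spork \emph{et al.} \cite{SBKPQ} define \emph{$\eps$-perturbed bisimilarity}
($\simeq_\eps$) and compare it with $\sim_\eps$ and with the transitive variant $\sim_\eps^*$. They
also introduce weak ($\approx_\eps^w$) and branching ($\approx_\eps^b$) notions. Later work treats
continuous time \cite{CTMC}, identifies the distance induced by $\sim_\eps$ with a
L\'evy--Prokhorov lifting \cite{DS}, and studies perturbations that are restricted by the
transition graph rather than by their size \cite{FKMP}.

No single statement of \cite{SBKPQ} is designated as its main theorem. Its central results are
those on $\simeq_\eps$, namely Theorems 4.7, 4.8, 4.10 and 4.12 (numbers refer to the full
version). We reprove these at full strength, and also the two other theorems proved there.
\Cref{tab} compares our arguments with the original ones, which are the simplest earlier proofs
known to us.

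\begin{table}[t]
\caption{The results of \cite{SBKPQ} treated here, and the tools used to prove them.}
\label{tab}
\centering\small
\begin{tabular}{p{2.9cm}p{5.5cm}p{4.2cm}}
Result in \cite{SBKPQ} & Proof in \cite{SBKPQ} & Proof here\\ \hline
Thms.\ 4.7, 4.8 & two families of LMCs, a Knuth--Yao sampler, two case analyses
 & one family, one extremal argument (\Cref{thm:sep})\\
Thm.\ 4.10 & mass added or removed according to the sign of each error
 & one rescaling formula (\Cref{thm:char})\\
Thms.\ 4.12, 5.11 & two reductions, with calculations imported from \cite{KT}
 & one reduction (\Cref{thm:np,thm:npb})\\
Thm.\ 3.11 & couplings from a theorem on atomless measure spaces \cite{BV}, two inductions
 & level sets, one induction (\Cref{thm:reach})\\
Cor.\ 5.9, Prop.\ 5.10 & two constructions with additional divergence states
 & one jump chain (\Cref{prop:jump})
\end{tabular}
\end{table}

\smallskip\noindent
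\textbf{Main Contributions.}
\begin{enumerate}
\item We replace both separation theorems of \cite{SBKPQ} by one stronger statement
(\Cref{thm:sep}). For all $\eps>0$ and $\delta<1$ it yields graph-isomorphic, $\eps$-bisimilar
LMCs that are related neither by $\simeq_\delta$ nor by $\sim_\delta^*$. The proof looks at the
last state of a path that lies in a given union of classes.
\item We prove the centroid characterization of $\simeq_\eps$ by writing down the perturbation
(\Cref{thm:char}), and obtain \NP-hardness of $\simeq_\eps$, $\sim_\eps^*$ and $\approx_\eps^b$
from the same instances (\Cref{thm:np,thm:npb}). These proofs streamline the constructions of
\cite{KT,SBKPQ}.
\item We derive the reachability bounds for $\sim_\eps$, $\approx_\eps^w$ and $\approx_\eps^b$ by
integrating the defining inequality of $\eps$-bisimulations (\Cref{thm:reach,prop:jump}).
\end{enumerate}
No lemma of \cite{KT,SBKPQ} is assumed. Apart from elementary probability, we use only that
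\textsc{Partition} is \NP-hard \cite{Karp}, that rational linear inequalities can be solved in
polynomial time \cite{Sch}, and that until-probabilities in finite LMCs can be computed in
polynomial time \cite{BK}.

\smallskip\noindent
\textbf{Structure.} \Cref{sec:pre} fixes notation. \Cref{sec:eps} treats reachability under
$\sim_\eps$. The main results on $\simeq_\eps$ are in \Cref{sec:pert}, which needs only
\Cref{def:eps} from \Cref{sec:eps}. \Cref{sec:weak} turns to the branching and weak notions, and
\Cref{sec:concl} concludes. Proofs not given in the text are in the appendix.

\section{Preliminaries}\label{sec:pre}

\textbf{Distributions.} We write $\Distr(X)$ for the probability distributions on a countable set
$X$. For $\mu,\nu\in\Distr(X)$ we use the standard identity
\begin{equation}\label{eq:tv}
\max_{A\subseteq X}|\mu(A)-\nu(A)|=\tfrac12\|\mu-\nu\|_1 .
\end{equation}
The maximum is attained at $A=\{x\mid\mu(x)>\nu(x)\}$.

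\smallskip\noindent
\textbf{Labeled Markov chains.} An LMC $\M=(S,P,s_{init},l)$ consists of a countable state set
$S$, transition distributions $P\colon S\to\Distr(S)$, an initial state, and a labeling $l$ of
states by sets of atomic propositions. Let $L(s)=\{t\mid l(t)=l(s)\}$. A state $s$ is
\emph{absorbing} if $P(s)(s)=1$. For $\varphi\colon S\to[0,\infty)$ put
$(P\varphi)(s)=\sum_u P(s)(u)\varphi(u)$. The disjoint union of two LMCs is $\M\oplus\N$. They are
\emph{graph-isomorphic} if a bijection between their states preserves initial states, labels and
the set of transitions with positive probability.

\smallskip\noindent
\textbf{Paths.} $\Prb_s$ and $\mathbb{E}_s$ denote probability and expectation for paths starting
in $s$. The event $B\Until A$ says that the path visits $A$ and stays in $B$ before that. The
events $\lozenge g$ and $\lozenge^{\le k}g$ say that it visits a $g$-labeled state, at any time or
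within $k$ steps, respectively.

\smallskip\noindent
\textbf{Relations.} For $R\subseteq S\times S$ let
$R(A)=\{t\mid (s,t)\in R\text{ for some }s\in A\}$. We call $R$ \emph{label-preserving} if
$(s,t)\in R$ implies $l(s)=l(t)$. If $R$ is an equivalence, $[s]$ is the class of $s$ and $S/R$ is
the set of classes. Unions of classes are called \emph{$R$-closed}, and we identify them with
subsets of $S/R$.

\smallskip\noindent
\textbf{Bisimulation.} A \emph{bisimulation} is a label-preserving equivalence $R$ with
$P(s)(C)=P(t)(C)$ for all $(s,t)\in R$ and $C\in S/R$. We write $s\sim t$ if some bisimulation
contains $(s,t)$. This relation, and each of its variants below, holds between LMCs $\M$ and $\N$
if it holds between their initial states in $\M\oplus\N$. Tolerances $\eps,\delta$ range over
$[0,1]$.

\section{\texorpdfstring{$\eps$}{Epsilon}-Bisimulation}\label{sec:eps}

\begin{definition}[\cite{DLT,SBKPQ}]\label{def:eps}
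An \emph{$\eps$-bisimulation} is a reflexive, symmetric and label-preserving relation $R$ with
\[
P(s)(A)\le P(t)(R(A))+\eps\qquad\text{for all }(s,t)\in R\text{ and }A\subseteq S.
\]
We write $s\sim_\eps t$ if some $\eps$-bisimulation contains $(s,t)$, and $s\sim_\eps^*t$ if some
transitive one does.
\end{definition}

To compare expected values in related states, \cite{SBKPQ} first turns this condition into a
coupling. That step can be avoided, because an expected value is an integral of probabilities of
level sets. The device is classical; it is used, for instance, to compare the Prokhorov and
bounded Lipschitz metrics \cite[Ch.~11]{Dud}.

\begin{lemma}\label{lem:level}
Let $R$ be an $\eps$-bisimulation, and let $\varphi\colon S\to[0,1]$ and
$\psi\colon S\to[0,\infty)$ satisfy $\varphi(t)\le\psi(s)$ for all $(s,t)\in R$. Then
$(P\varphi)(t)\le(P\psi)(s)+\eps$ for all $(s,t)\in R$.
\end{lemma}
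\begin{proof}
By the hypothesis and the symmetry of $R$, we have $R(\{\varphi>r\})\subseteq\{\psi>r\}$ for every
$r$. Hence $P(t)(\{\varphi>r\})\le P(s)(\{\psi>r\})+\eps$. Integrate over $r\in[0,1]$.
\end{proof}

The next bound is Theorem 3.11 of \cite{SBKPQ}, where it is credited to Haesaert \emph{et al.}
\cite{HNS,HS}. As in those works, we iterate a one-step estimate. The chain need not be finitely
branching.

\begin{theorem}\label{thm:reach}
Suppose that no $f$-labeled state can reach a $g$-labeled state. Let $N$ be the number of steps
before the first visit to a state labeled $f$ or $g$. If $s\sim_\eps t$, then
\[
|\Prb_s(\lozenge g)-\Prb_t(\lozenge g)|\le\eps\cdot\mathbb{E}_s(N),
\]
where $0\cdot\infty=0$.
\end{theorem}
\begin{proof}
Put $h_k(u)=\Prb_u(\lozenge^{\le k}g)$ and $e_k(u)=\mathbb{E}_u(\min\{N,k\})$. For an
$\eps$-bisimulation $R$ we show by induction on $k$ that
\[
|h_k(t)-h_k(s)|\le\eps\, e_k(s)\qquad\text{for all }(s,t)\in R.
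\]
The theorem follows as $k\to\infty$. If $k=0$, or if $s$ and $t$ are labeled $f$ or $g$, their
common label determines $h_k$, so the left side is $0$. At all other states, $h_{k+1}=Ph_k$ and
$e_{k+1}=1+Pe_k$. By the induction hypothesis, \Cref{lem:level} applies to $\varphi=h_k$ and to
$\varphi=1-h_k$, each time with $\psi=\varphi+\eps e_k$. The two conclusions together give
$|(Ph_k)(t)-(Ph_k)(s)|\le\eps\,(Pe_k)(s)+\eps=\eps\,e_{k+1}(s)$.
\end{proof}

\section{\texorpdfstring{$\eps$}{Epsilon}-Perturbed Bisimulation}\label{sec:pert}

From now on all LMCs are finite.

\begin{definition}[\cite{KT,SBKPQ}]\label{def:pert}
An \emph{$\eps$-perturbation} of an LMC replaces $P$ by transition distributions $P'$ with
$\|P(s)-P'(s)\|_1\le\eps$ for every state $s$. An \emph{$\eps$-perturbed bisimulation} is an
equivalence that is a bisimulation in some $\eps$-perturbation. We write $s\simeq_\eps t$ if one
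of these contains $(s,t)$.
\end{definition}

As in \cite[Def.~4.3]{SBKPQ}, the statement $\M\simeq_\eps\N$ refers to perturbations of the whole
LMC $\M\oplus\N$. These may add transitions between the two summands.

A label-preserving equivalence $R$ is an $\eps$-bisimulation iff
\begin{equation}\label{eq:closed}
|P(s)(A)-P(t)(A)|\le\eps\qquad\text{for all }(s,t)\in R\text{ and all $R$-closed }A.
\end{equation}
Indeed, \eqref{eq:closed} is necessary because $R(A)=A$ for $R$-closed $A$. It is sufficient
because, for every $A$, the set $R(A)$ is $R$-closed and contains $A$.

\begin{lemma}\label{lem:implies}
Every $\eps$-perturbed bisimulation is a transitive $\eps$-bisimulation.
\end{lemma}
\begin{proof}
Let $R$ be a bisimulation for the $\eps$-perturbation $P'$, let $(s,t)\in R$, and let $A$ be
$R$-closed. By \eqref{eq:tv}, both $P(s)(A)$ and $P(t)(A)$ lie within $\eps/2$ of
$P'(s)(A)=P'(t)(A)$. This gives \eqref{eq:closed}.
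\end{proof}

We now show that $\sim_\eps$ can be far coarser than $\sim_\delta^*$, and hence than
$\simeq_\delta$. We use a path whose exit probability increases slowly, as in
\cite[Ex.~3.2]{SBKPQ}, and put $k$ deterministic steps in front of it. The first $k$ states are
then pairwise $\eps$-bisimilar. An equivalence that merges two of them, however, closes a cycle
that appears never to be left, although the path does leave it.

\begin{theorem}\label{thm:sep}
Let $\eps\in(0,1]$, and let $m\ge1$ and $k\ge3$ be integers. There are graph-isomorphic LMCs $\M$
and $\N$, with $k(m+1)+3$ states each, such that $\M\sim_\eps\N$, but
\[
\M\not\sim_\delta^*\N\quad\text{and}\quad\M\not\simeq_\delta\N
\qquad\text{for all }\delta<\min\{m\eps,\,1-\tfrac2k\}.
\]
\end{theorem}

\begin{figure}[t]
\centering
\resizebox{0.9\textwidth}{!}{
\begin{tikzpicture}[->,>=stealth',shorten >=1pt,auto,semithick]
\node[state,fill=yellow] (t) at (1.6,1.6) {$t$};
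\node (in) at (0.4,1.6) {};
\node[state,fill=green!50] (v0) at (0,0) {$v_0$};
\node (d1) at (1.6,0) {$\cdots$};
\node[state,fill=green!50,inner sep=0] (va) at (3.2,0) {$v_{k-1}$};
\node[state,fill=green!50] (vb) at (5,0) {$v_k$};
\node[state,fill=green!50,inner sep=0] (vc) at (6.8,0) {$v_{k+1}$};
\node (d2) at (9.2,0) {$\cdots$};
\node[state,fill=green!50] (vr) at (11.6,0) {$v_r$};
\node[state] (y) at (9.2,-1.4) {$y$};
\path (in) edge (t)
 (t) edge node[above left] {$\frac1k$} (v0)
 (t) edge node[right] {$\frac1k$} (d1)
 (t) edge node[above right] {$\frac1k$} (va)
 (v0) edge node {$1$} (d1)
 (d1) edge node {$1$} (va)
 (va) edge node {$1$} (vb)
 (vb) edge node {$1$} (vc)
 (vc) edge node {$1{-}p_{k+1}$} (d2)
 (d2) edge node {$1{-}p_{r-1}$} (vr)
 (vc) edge node[below left] {$p_{k+1}$} (y)
 (vr) edge node[below right] {$p_r$} (y)
 (vr) edge[loop above] node {$1{-}p_r$} (vr)
 (y) edge[loop below] node {$1$} (y);
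\end{tikzpicture}}
\caption{The LMC $\N$ of \Cref{thm:sep}, with colors as labels. In $\M$, the initial state sends
most of its probability to the first state of the path.}
\label{fig:sep}
\end{figure}

\begin{proof}
Let $r=k(m+1)$ and $p_i=\min\{1,\frac{\eps}{k}\max\{0,i-k\}\}$ for $0\le i\le r$. The LMC $\N$
(\Cref{fig:sep}) has an initial state $t$, states $v_0,\dots,v_r$, and an absorbing state $y$.
These three groups carry three different labels. With the convention $v_{r+1}=v_r$, set
\[
P(t)(v_i)=\tfrac1k\quad(0\le i<k),\qquad
P(v_i)(y)=p_i,\quad P(v_i)(v_{i+1})=1-p_i\quad(0\le i\le r).
\]
The LMC $\M$ is a copy with states $s,u_0,\dots,u_r,x$, except that $P(s)(u_i)=1/k^2$ for $0<i<k$
and $u_0$ receives the remaining probability. Thus $P(s)(u_0)>1-\frac1k$, and the two LMCs are
graph-isomorphic.

\smallskip\noindent
\textbf{The LMCs are $\eps$-bisimilar.} Take the reflexive and symmetric closure $E$ of
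\[
\{(s,t),(x,y)\}\cup\{(u_i,v_j)\mid |i-j|\le k\}.
\]
Identical pairs, $(x,y)$ and $(s,t)$ satisfy \Cref{def:eps} without error; for $(s,t)$, note that
every successor of $s$ is related to every successor of $t$. Now let $|i-j|\le k$, so that
$|p_i-p_j|\le\eps$ and $(u_{i+1},v_{j+1})\in E$. Given a set $A$, let $\alpha,\beta\in\{0,1\}$
indicate whether $x\in A$ and whether $u_{i+1}\in A$. Then
\[
P(u_i)(A)=p_i\alpha+(1-p_i)\beta\le p_j\alpha+(1-p_j)\beta+\eps\le P(v_j)(E(A))+\eps .
\]
The pair $(v_j,u_i)$ is treated in the same way.

\smallskip\noindent
\textbf{No transitive relation works.} Let $R$ be a transitive $\delta$-bisimulation, where
$\delta<\min\{m\eps,1-\frac2k\}$. In particular $\delta<p_r$. We claim that $v_0,\dots,v_{k-1}$
lie in distinct classes. Suppose that $(v_i,v_j)\in R$ with $i<j<k$. Then the $R$-closed set
\[
U=[v_i]\cup\dots\cup[v_{j-1}]
\]
contains $v_i,\dots,v_j$, so $P(v_h)(U)=1$ whenever $i\le h<j$. It does not contain $y$, whose
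label is different. Hence, if $z$ is the largest index with $v_z\in U$, then $P(v_z)(U)\le1-p_r$;
the probability is $0$ unless $z=r$. But $v_z$ is related to some $v_h$ with $i\le h<j$, so
\eqref{eq:closed} gives $\delta\ge p_r$. This contradiction proves the claim.

It follows that $P(t)([u_0])\le\frac1k$, whereas $P(s)([u_0])>1-\frac1k$. The difference exceeds
$\delta$, so $(s,t)\notin R$. Thus $\M\not\sim_\delta^*\N$, and $\M\not\simeq_\delta\N$ by
\Cref{lem:implies}.
\end{proof}

\begin{corollary}\label{cor:sep}
There are graph-isomorphic LMCs with $\M\sim_\eps\N$ and $\M\not\simeq_\delta\N$ in each of the
following cases:
\begin{enumerate}
\item for any given $\eps\in(0,1]$ and $\delta<1$;
\item for any $n\ge1$ and $0<\eps\le\frac1{n(n+1)^2}$, simultaneously for all $\delta<n\eps$, on a
graph that depends only on $n$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first case take $m\ge1/\eps$ and $k>2/(1-\delta)$. For the second take $m=n$ and $k=3$.
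Then $n\eps\le\frac14<1-\frac2k$, and $0<p_i<1$ for all $i>k$, whatever the value of $\eps$.
\end{proof}

The first case with $\delta=\frac14$ gives Theorem 4.7 of \cite{SBKPQ}, and the second is
Theorem 4.8. For $\sim_\delta^*$ the range $\delta<1$ cannot be enlarged, since equality of labels
is a transitive $1$-bisimulation.

Next comes the characterization \cite[Thm.~4.10]{SBKPQ}. An equivalence $R$ has the
\emph{centroid property} if for each class $A$ there is a $P_A^*\in\Distr(S/R)$ with
\begin{equation}\label{eq:centroid}
|P(s)(B)-P_A^*(B)|\le\tfrac\eps2\qquad\text{for all }s\in A\text{ and all $R$-closed }B.
\end{equation}

\begin{theorem}\label{thm:char}
A label-preserving equivalence is an $\eps$-perturbed bisimulation iff it has the centroid
property. Consequently, the following are equivalent:
\begin{itemize}
\item[\emph{(i)}] $\M\simeq_\eps\N$.
\item[\emph{(ii)}] The two initial states are bisimilar in some $\eps$-perturbation of
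$\M\oplus\N$.
\item[\emph{(iii)}] The two initial states are related by a transitive $\eps$-bisimulation on
$\M\oplus\N$ that has the centroid property.
\end{itemize}
\end{theorem}
\begin{proof}
If $R$ is a bisimulation for the $\eps$-perturbation $P'$, then $P_A^*(C)=P'(s)(C)$ does not
depend on the choice of $s\in A$, and \eqref{eq:centroid} follows from \eqref{eq:tv}.

Conversely, assume \eqref{eq:centroid}. For a state $s$ and a class $C$, let
$\kappa_{s,C}\in\Distr(C)$ be $P(s)$ conditioned on $C$, chosen arbitrarily if $P(s)(C)=0$. For
$u\in C$ we have $P(s)(u)=P(s)(C)\,\kappa_{s,C}(u)$, and we define
\[
P'(s)(u)=P_{[s]}^*(C)\,\kappa_{s,C}(u).
\]
Then $P'(s)(C)=P_{[s]}^*(C)$, so $P'(s)$ is a distribution and $R$ is a bisimulation for $P'$.
Moreover, by \eqref{eq:tv} applied on $S/R$,
\[
\|P(s)-P'(s)\|_1=\sum_{C\in S/R}|P(s)(C)-P_{[s]}^*(C)|\le\eps .
\]
Finally, (ii) restates (i), and (iii) is equivalent to (i) by the first assertion and
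\Cref{lem:implies}.
\end{proof}

That class probabilities can be adjusted at exactly this $L_1$-cost was already shown by Kiefer
and Tang \cite[Lem.~13]{KT}. Conditioning provides a closed formula for the adjustment.

The last result of this section is \cite[Thm.~4.12]{SBKPQ}. In decision problems, $\eps$ and all
probabilities are rationals given in binary.

\begin{restatable}{theorem}{ThmNP}\label{thm:np}
Given $\M$, $\N$ and $\eps\in(0,1]$, the problems of deciding $\M\simeq_\eps\N$ and of deciding
$\M\sim_\eps^*\N$ are both \NP-complete.
\end{restatable}

The reduction in \Cref{app:pert} uses the gadget of \cite{KT}, as does \cite{SBKPQ}. We start from
\textsc{Partition} and choose $\eps$ so small that an approximate split of the integers must be
exact. One direction produces $\simeq_\eps$ and the other assumes only $\sim_\eps^*$, so both
problems are handled together.

\section{Branching and Weak \texorpdfstring{$\eps$}{Epsilon}-Bisimulation}\label{sec:weak}

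\begin{definition}[\cite{SBKPQ}]\label{def:weak}
Let $R$ be reflexive, symmetric and label-preserving. It is a \emph{branching $\eps$-bisimulation}
if it is transitive and
\[
|\Prb_s([s]\Until A)-\Prb_t([t]\Until A)|\le\eps
\qquad\text{for all }(s,t)\in R\text{ and all $R$-closed }A.
\]
It is a \emph{weak $\eps$-bisimulation} if
\[
\Prb_s(L(s)\Until A)\le\Prb_t(L(t)\Until R(A))+\eps
\qquad\text{for all }(s,t)\in R\text{ and }A\subseteq S.
\]
The unions of all such relations are $\approx_\eps^b$ and $\approx_\eps^w$, respectively.
\end{definition}

Both reachability bounds \cite[Cor.~5.9, Prop.~5.10]{SBKPQ} follow by observing the chain only
when it changes its class or label. The same idea underlies the proofs in \cite{SBKPQ}. If the
chain is stopped at $f$ and $g$, however, it cannot stutter forever, and the extra divergence
states used there become unnecessary.

\begin{restatable}{proposition}{PropJump}\label{prop:jump}
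Let $f$ label precisely the states from which no $g$-labeled state is reachable. Let $R$ be a
branching (resp.\ weak) $\eps$-bisimulation, and let $N'$ count the changes of $R$-class (resp.\
of label) up to the first visit to a state labeled $f$ or $g$. Then
$|\Prb_s(\lozenge g)-\Prb_t(\lozenge g)|\le\eps\cdot\mathbb{E}_s(N')$ for all $(s,t)\in R$.
\end{restatable}

On the instances built for \Cref{thm:np}, branching and transitive $\eps$-bisimulations coincide.
This yields \cite[Thm.~5.11]{SBKPQ} without a second reduction.

\begin{restatable}{theorem}{ThmNPB}\label{thm:npb}
Given states $s,t$ of a finite LMC and $\eps\in(0,1]$, the problem of deciding
$s\approx_\eps^bt$ is \NP-complete.
\end{restatable}

\section{Conclusion and Future Work}\label{sec:concl}

The theorems of \cite{SBKPQ} can be proved directly from the definitions. Level sets replace
couplings, conditioning constructs the perturbations, and one path with increasing exit
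probabilities gives both separations. For $\sim_\delta^*$ the separation now covers every
nontrivial tolerance. An $L_1$-distance can be as large as $2$, so one may still ask how far the
separation from $\simeq_\delta$ extends if tolerances $\delta\ge1$ are admitted. We have not
addressed the complexity of $\approx_\eps^w$, which is left open in \cite{SBKPQ}.

\appendix

\section{Proofs of Section 4}\label{app:pert}

\ThmNP*
\begin{proof}
\textbf{\NP-membership.} Guess a label-preserving equivalence $R$ that relates the initial states.
By \eqref{eq:tv} and \eqref{eq:closed}, it is an $\eps$-bisimulation iff
$\sum_{C\in S/R}|P(u)(C)-P(v)(C)|\le2\eps$ for all $(u,v)\in R$. By \eqref{eq:tv} and
\Cref{thm:char}, it is an $\eps$-perturbed bisimulation iff for each class $A$ there is a
$q\in\Distr(S/R)$ with
\[
\sum_{C\in S/R}|P(u)(C)-q(C)|\le\eps\qquad\text{for all }u\in A.
\]
With one auxiliary variable bounding each absolute value, this is a system of linear inequalities
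of polynomial size.

\smallskip\noindent
\textbf{\NP-hardness.} An instance of \textsc{Partition} consists of positive integers
$a_1,\dots,a_n$ with sum $T$. It asks for a set $I$ of indices such that
$a(I)=\sum_{i\in I}a_i$ equals $T/2$. Put $\eps=\frac1{3T}$, and define $\M$ and $\N$, with
initial states $s$ and $t$, by
\begin{align*}
\M&:&P(s)(s_i)&=\tfrac{a_i}{T},&P(s_i)(x)&=\tfrac12,&P(s_i)(y)&=\tfrac12,\\
\N&:&P(t)(t_\pm)&=\tfrac12,&P(t_\pm)(x')&=\tfrac12\pm\eps,&P(t_\pm)(y')&=\tfrac12\mp\eps.
\end{align*}
The states $x,y,x',y'$ are absorbing. There are four labels, carried by $\{s,t\}$,
$\{s_1,\dots,s_n,t_+,t_-\}$, $\{x,x'\}$ and $\{y,y'\}$.

Suppose that $a(I)=T/2$, and consider the equivalence with classes
\[
\{s,t\},\quad\{t_+\}\cup\{s_i\mid i\in I\},\quad\{t_-\}\cup\{s_i\mid i\notin I\},\quad
\{x,x'\},\quad\{y,y'\}.
\]
Within the class of $t_\pm$, a centroid is given by probability $\frac12\pm\frac\eps2$ for
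$\{x,x'\}$ and the rest for $\{y,y'\}$. Within each other class, both states have the same
probabilities of moving to classes. So $\M\simeq_\eps\N$ by \Cref{thm:char}, and this implies
$\M\sim_\eps^*\N$ by \Cref{lem:implies}.

Now suppose that a transitive $\eps$-bisimulation $R$ contains $(s,t)$. The set $\{x,x'\}$ is
$R$-closed, and the probabilities with which $t_+$ and $t_-$ enter it differ by $2\eps$. Hence
$[t_+]\ne[t_-]$, and the sets $I_\pm=\{i\mid s_i\in[t_\pm]\}$ are disjoint. By \eqref{eq:closed},
\[
\frac{a(I_\pm)}{T}=P(s)([t_\pm])\ge\frac12-\frac1{3T}.
\]
The integer $2a(I_\pm)$ is therefore at least $T-\frac23$, and so at least $T$. Since $I_+$ and
$I_-$ are disjoint, $a(I_+)=T/2$.
\end{proof}

\section{Proofs of Section 5}\label{app:weak}

\PropJump*
\begin{proof}
Let $K(u)=[u]$ in the branching case and $K(u)=L(u)$ in the weak case. Call a state
\emph{terminal} if it is labeled $f$ or $g$. If $u$ is not terminal, then no state of $K(u)$ is,
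so every state of $K(u)$ can reach a $g$-labeled state outside $K(u)$. As the LMC is finite,
$K(u)$ is left almost surely. Let $Q(u)$ be the distribution of the first state outside $K(u)$ on
a path from $u$. For terminal $u$, let $Q(u)(u)=1$.

The LMC with transitions $Q$ records the original chain at each change of $K$, up to and including
the first terminal state. It therefore has the same probabilities of $\lozenge g$, and its
variable $N$ is distributed as $N'$. By \Cref{thm:reach}, it remains to check that $R$ is an
$\eps$-bisimulation for $Q$.

Let $(u,v)\in R$ and $A\subseteq S$. If $u$ and $v$ are terminal, the condition holds because
$u\in A$ implies $v\in R(A)$. Otherwise put $K=K(u)=K(v)$ and $B=A\setminus K$. The set $R(B)$ is
disjoint from $K$, and in the branching case it is $R$-closed and contains $B$. In both cases
\Cref{def:weak} gives
\[
Q(u)(A)=\Prb_u(K\Until B)\le\Prb_v(K\Until R(B))+\eps=Q(v)(R(B))+\eps\le Q(v)(R(A))+\eps.
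\qedhere
\]
\end{proof}

\ThmNPB*
\begin{proof}
Let $R$ be a label-preserving equivalence and $(u,v)\in R$. If an $R$-closed set $A$ contains
$[u]$, both probabilities in the branching condition are $1$. So only sets $A$ disjoint from $[u]$
matter. The same is true of \eqref{eq:closed}, by taking complements.

\smallskip\noindent
\textbf{\NP-membership.} Guess $R$ with $(s,t)\in R$, and compute $q_u(C)=\Prb_u([u]\Until C)$ for
all states $u$ and classes $C\ne[u]$. For fixed $u$ these events are disjoint. Hence $R$ is a
branching $\eps$-bisimulation iff $\sum_{C\ne[u]}\max\{0,q_u(C)-q_v(C)\}\le\eps$ for all
$(u,v)\in R$.

\smallskip\noindent
\textbf{\NP-hardness.} In the LMC $\M\oplus\N$ of \Cref{app:pert}, every state $u$ is absorbing or
has no successor in $L(u)$. Thus $\Prb_u([u]\Until A)=P(u)(A)$ for every $R$-closed $A$ disjoint
from $[u]$, and the branching condition is exactly \eqref{eq:closed}. So $s\approx_\eps^bt$ iff
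$s\sim_\eps^*t$, which holds iff the \textsc{Partition} instance has a solution.
\end{proof}

\end{document}
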